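# The reaction rate selects the fractal dimension in active chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reactions in chaotic flows are commonly described by a singular rate equation whose exponent is set by a fractal dimension of the advection dynamics, independently of the chemistry. We determine this exponent rigorously from the advection-reaction-diffusion equation, for autocatalytic reactions in time-periodic planar flows with a hyperbolic chaotic saddle or attractor. At small diffusivity $\kappa$, the long-time amount of product and its production rate both scale as $\kappa^{1-D(k)/2}$. Here $D(k)$ is the largest dimension of a family of filaments whose escape rate does not exceed the reaction rate $k$. In a multifractal flow, $D(k)$ rises continuously from the information dimension at the extinction threshold to the box-counting dimension, which it reaches at a finite reaction rate.

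*Keywords:* reaction, Lagrangian chaos, multifractal, escape rate, topological pressure

**A growing species in an open or compressible chaotic flow collects on thin bands around a fractal. The amount that the flow sustains follows a power law, and two different dimensions have been proposed for its exponent: the box-counting dimension and the information dimension. We show that these are the endpoints of a single law. The fractal contains many interwoven families of filaments, each drained at its own rate, and the reaction fills the families that it can replenish fast enough. The scaling exponent can therefore be changed through the chemistry while the flow stays fixed. Universality survives in a precise form: for a broad class of reactions, the kinetics enter only through the growth rate at low concentration.**

The usual description of activity in chaotic flows balances the contraction of a band, at rate $\lambda$, against its broadening by fronts of speed $v_r\propto\kappa^{1/2}$. For the total amount $B$ of product this gives

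$$\dot B=-\lambda(2-D)B+c\,v_r(2-D)B^{-\beta},\qquad \beta=\frac{D-1}{2-D},\tag{1}$$

with steady state $B^*\sim\kappa^{1-D/2}$. Tél, Nishikawa, Motter, Grebogi and Toroczkai [1] argued that this law applies to saddles and attractors alike, whatever the reaction, with $D$ a property of the reaction-free dynamics.

The first derivations used the box-counting dimension $D_0$ [2]. For multifractal flows it was later replaced by the information dimension $D_1$ [1,3]. The exact solution for a uniform baker map [4] cannot decide between them, because there $D_0=D_1$. The scaling has been compared with simulations of the field equation [5] and extended through effective dimensions to nonhyperbolic, random and closed flows [6]. For compressible flows, the limit of vanishing reaction rate at fixed diffusivity has been related to moments of the passive density [7]. The closest rigorous result known to us is Kifer's [8]. It identifies the small-diffusion limit of the principal eigenvalue with a topological pressure, and so locates the threshold of linear growth, but it does not give the saturated state.

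Here we find the scaling of the saturated state without assuming a band width or a front speed. The concentration $b$ obeys

$$\partial_tb+\nabla\cdot(\mathbf u\,b)=\kappa\Delta b+F(b)\quad\text{in }\Omega,\qquad b=0\quad\text{on }\partial\Omega.\tag{2}$$

The planar region $\Omega$ is smooth, bounded and connected. The velocity $\mathbf u$ is smooth, has period one in time, and may be compressible. The reaction term is smooth and of Fisher–Kolmogorov type:

$$F(0)=0,\qquad F'(0)=k>0,\qquad F(b)\le kb\quad(0\le b\le M).$$

Here $M>0$ satisfies $F(M)\le M\min\nabla\cdot\mathbf u$, so that the bound $b\le M$ is preserved. The autocatalytic term $kb(1-b)$ is an example. The initial concentration is any continuous function with values in $[0,M]$ that is not identically zero. The amount of product and the production are

$$B(t)=\int_\Omega b\,dx,\qquad P(t)=\int_\Omega\max\{F(b),0\}\,dx.$$

Let $\Lambda$ be the set of positions at $t=0$ of the trajectories that stay in $\overline\Omega$ for all positive and negative times. We assume that these trajectories do not touch $\partial\Omega$. We also assume that $\Lambda$ is an infinite, topologically mixing, uniformly hyperbolic set of the stroboscopic map, with one stretching and one contracting direction. Its local unstable manifolds are the *filaments*, and we require their union to have dimension $D_0<2$. Both chaotic saddles and chaotic attractors are allowed.

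Each invariant probability measure $\mu$ on $\Lambda$ singles out a family of filaments. Let $h(\mu)$ be its entropy, and let $\lambda^+(\mu)>0>-\lambda(\mu)$ be its mean Lyapunov exponents. Following the Kantz–Grassberger and Young relations [9], we assign to the family the dimension $1+h/\lambda$ and the escape rate

$$E(\mu)=\lambda^+(\mu)-h(\mu).$$

Two measures are classical [9–11]. The natural measure $\mu_1$ minimizes $E$. Its dimension is $D_1$, and $k_1=E(\mu_1)$ is the escape rate of the flow, which is zero for an attractor. The measure $\mu_0$ maximizes the dimension, with value $D_0$. We put $k_0=E(\mu_0)\ge k_1$.

A rough argument, which the proofs do not use, shows which families matter. Diffusion blurs the filaments on the scale $\varepsilon=\sqrt\kappa$, so a family occupies an area $\varepsilon^{1-h/\lambda}$. Followed backward in time, the blur reaches the size of the system after $n\approx\lambda^{-1}\ln(1/\varepsilon)$ periods, and then samples the mean concentration $B$. Growth and compression multiply this concentration by $e^{(k+\lambda-\lambda^+)n}$, unless it saturates first. Self-consistency requires

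$$B\sim\sum_{\text{families}}\min\left\{\varepsilon^{1-h/\lambda},\ \varepsilon^{(E-k)/\lambda}B\right\}.\tag{3}$$

Families with $E>k$ contribute a vanishing fraction of $B$, while those with $E<k$ must saturate. This suggests the dimension

$$\boxed{D(k)=1+\max\left\{\frac{h(\mu)}{\lambda(\mu)}\ :\ E(\mu)\le k\right\}.}\tag{4}$$

To state the result, we write $A\doteq\kappa^\sigma$ if the following holds for every $\eta>0$: for all small enough $\kappa$, every solution satisfies $\kappa^{\sigma+\eta}\le A(t)\le\kappa^{\sigma-\eta}$ at all sufficiently late times.

**Theorem.** *Under the assumptions above:*

*(i) If $k<k_1$ and $\kappa$ is small, then $B(t)$ decays exponentially to zero.*

*(ii) If $k>k_1$, then*

$$B\doteq\kappa^{1-D(k)/2},\qquad P\doteq\kappa^{1-D(k)/2}.\tag{5}$$

*(iii) The function $D(k)$ is continuous for $k\ge k_1$, with $D(k_1)=D_1$ and $D(k)=D_0$ for $k\ge k_0$. Unless $\lambda^+-(D_0-1)\lambda$ has the same value on all periodic orbits in $\Lambda$, we have $k_1<k_0$, and $D(k)$ is strictly increasing on $[k_1,k_0]$.*

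Part (iii) is proved in Appendix A. The upper bounds are proved in Appendix B, together with part (i), which is the time-periodic counterpart of Kifer's threshold. The lower bounds are proved in Appendix C.

With the front speed $v_r=2\sqrt{k\kappa}$, Eq. (5) gives

$$P=v_r\,B^{-\beta(k)+o(1)},\qquad\beta(k)=\frac{D(k)-1}{2-D(k)}\tag{6}$$

in the long-time state, as $\kappa\to0$. The singular production law of Eq. (1) thus follows from the field equation. When $k_1<k_0$, however, no reaction-independent $D$ gives the correct steady state for all $k$. In particular, the prescription $D=D_1$ then underestimates the yield of Eq. (2) by a power of $\kappa$ at every $k>k_1$.

*Remark I: Explicit examples.* For an incompressible flow, $k_1<k_0$ as soon as two periodic orbits have different Lyapunov exponents. Take $\Omega$ to be a large disc, and let each period consist of the shear $(x,y)\mapsto(x,y+x^2-15)$ followed by a quarter turn. The stroboscopic map is $(x,y)\mapsto(15-x^2-y,x)$, whose bounded orbits form a hyperbolic horseshoe [12]. The Jacobians at its two fixed points have traces $-6$ and $10$, so the yield exponent of this flow depends on $k$.

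For an area-preserving affine horseshoe with contraction factors $r_1$ and $r_2$, Appendix A shows that the maximizers in Eq. (4) are Bernoulli measures $(p,1-p)$. Hence

$$k=p\ln\frac p{r_1}+(1-p)\ln\frac{1-p}{r_2},\qquad D=2+\frac{k}{p\ln r_1+(1-p)\ln r_2},$$

where $p$ runs from $r_1/(r_1+r_2)$ to $r_1^{D_0-1}$. For $r_1=1/2$ and $r_2=1/64$, these formulas give $k_1\approx0.66$ and $k_0\approx0.93$. Across this interval $D$ rises from about $1.17$ to $1.36$, and $\beta$ from about $0.2$ to $0.57$.

*Remark II: Other kinetics.* The upper bound uses only $F(b)\le kb$, and the lower bound on $B$ uses only $F'(0)=k$. For any smooth reaction with $F(0)=0$ and an invariant bound $M$, the dimension governing $B$ is therefore at most $D_0$. If $F'(0)>k_1$, it lies between $D(F'(0))$ and $D(\sup F(b)/b)$. Thus every such reaction with $F'(0)>k_0$ has $B\doteq\kappa^{1-D_0/2}$. In this range the steady-state exponent is independent of the reaction, as proposed in Ref. [1].

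*Remark III: Attractors and inertial particles.* Weakly inertial particles follow a smooth compressible velocity field [13]. The theorem applies when they are modeled by Eq. (2) with that field and the hyperbolicity assumptions hold. On an attractor $k_1=0$, so the anomalous range $0<k<k_0$ contains all sufficiently slow reactions. The order of limits matters here. Sending $k\to0$ first gives the inverse second moment of the passive density [7], which is associated with the correlation dimension. Sending $\kappa\to0$ first gives $D_1$.

*Remark IV: Nonhyperbolic flows.* The lower bound on $B$ does not require $\Lambda$ to be hyperbolic. In any smooth periodic planar flow, consider an ergodic measure with $h>0$ and $E<k$ whose trajectories keep away from $\partial\Omega$. Proposition 2 gives $\liminf_{t\to\infty}B\ge\kappa^{(1-h/\lambda)/2+o(1)}$. A chaotic Sinai–Ruelle–Bowen measure has $E=0$, so its Kaplan–Yorke dimension guarantees a minimum yield for every $k>0$.

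*Conclusions:* For hyperbolic planar flows, the exponent of active chaos is the largest dimension available under a constraint on the escape rate. Its dependence on the reaction persists as $\kappa\to0$, which distinguishes it from the finite-resolution effects of Refs. [1,6]. We have determined exponents of the long-time state. Prefactors, transients, the critical case $k=k_1$, and inertia strong enough to make the particle velocity multivalued are not covered.

## Appendix A: Properties of the dimension $D(k)$

Cut $\mathbf u$ off far from $\Omega$, and let $T$ be the map that carries points one period *backward*. It expands across the filaments and contracts along them. Choose a continuous Riemannian metric, Hölder on $\Lambda$, in which these two directions are orthogonal and expansion and contraction occur at every step.

Let $\varphi>0$ be the logarithm of the expansion factor, extended continuously to the plane with the same bounds. Define

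$$g=k+\ln\det DT,\qquad\psi=\varphi-\ln\det DT,\qquad S_nf=\sum_{j=0}^{n-1}f\circ T^j.$$

Then $\int\varphi\,d\mu=\lambda(\mu)$, $\int\psi\,d\mu=\lambda^+(\mu)$ and $g=k+\varphi-\psi$. Also, $S_ng$ is the integral of $k-\nabla\cdot\mathbf u$ along $n$ periods of a backward trajectory.

The pressure on $\Lambda$ is $\mathcal P(f)=\max_\mu[h(\mu)+\int f\,d\mu]$. We use the following standard facts [10]. Entropy is affine and upper semicontinuous in $\mu$. A Hölder function has a unique maximizing measure, its equilibrium state, and this measure is ergodic. Two Hölder functions share their equilibrium state exactly when their difference has the same average on all periodic orbits.

The measures $\mu_1$ and $\mu_0$ are the equilibrium states of $-\psi$ and $-(D_0-1)\varphi$, whose pressures are $-k_1$ and $0$. This gives $D(k_1)=D_1$, the equality $D(k)=D_0$ for $k\ge k_0$, and the periodic-orbit criterion for $k_1<k_0$.

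Fix $k>k_1$ and write $d(k)=D(k)-1$. Mixing $\mu_1$ with a little of $\mu_0$ shows that $d(k)>0$. As $\mu$ varies, the points $(h-d(k)\lambda,\ k-E)$ form a convex set that misses the open positive quadrant. A separating line gives $q\in[0,1]$ such that

$$(1-q)\,[h-d(k)\lambda]+q\,[k-E]\le0\quad\text{for all }\mu.$$

Equivalently,

$$\mathcal P\big(q(k-\psi)-(1-q)\,d(k)\,\varphi\big)\le0.\tag{A1}$$

Testing with $\mu_1$ shows that $q<1$.

A maximizer in Eq. (4) makes the first bracket zero and the second nonnegative. It is therefore the equilibrium state of the function in (A1). So it is unique and ergodic, and it satisfies $q(k-E)=0$.

If $q=0$, this maximizer is $\mu_0$, which requires $k\ge k_0$. For $k_1<k<k_0$ it therefore has $E=k$. Different values of $k$ in this range have different maximizers, and uniqueness then makes $D(k)$ strictly increasing.

Right continuity follows from upper semicontinuity of the entropy. Left continuity follows by mixing the maximizer with a small amount of $\mu_1$, which makes $E<k$. This proves part (iii). ∎

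## Appendix B: Upper bound on the amount of product

Put $\varepsilon=\sqrt\kappa$ and extend $b$ by zero outside $\Omega$. With $w$ a planar Brownian motion, let

$$dX_s=-\mathbf u(X_s,t-s)\,ds+\sqrt2\,\varepsilon\,dw_s,\qquad X_0=x,$$

and let $\zeta$ be the exit time from $\Omega$. The Feynman–Kac formula [14] reads

$$b(x,t)=\mathbb E\Big[b(X_n,t-n)\,e^{\int_0^n[F(b)/b-\nabla\cdot\mathbf u](X_s,t-s)\,ds};\ \zeta>n\Big].\tag{B1}$$

Since $\nabla\cdot\mathbf u$ is bounded, Nash's estimate [15] bounds the density of $X_1$ by $C\varepsilon^{-2}$.

**Proposition 1.** *Let $0\le q<1$ and $d\in\mathbb R$ satisfy $\mathcal P(q(k-\psi)-(1-q)d\varphi)\le0$. Then $\limsup_{t\to\infty}B(t)\le\varepsilon^{1-d-o(1)}$, uniformly in the initial condition.*

Together with (A1) and $P\le kB$, this gives the upper bounds in Eq. (5). The proof combines a volume estimate of Bowen–Ruelle type [10] with the fractional-moment device familiar from branching processes.

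*Proof.* Fix a small $\eta>0$ and put $L=\ln(1/\varepsilon)$. Constants $C,c$ may depend on $\eta$, but those implicit in $O(\eta)$ do not. None depends on $\varepsilon$. We call a quantity *negligible* if it is smaller than every power of $\varepsilon$.

*Step 1: Neighborhoods.* Choose a neighborhood $\mathcal N$ of $\Lambda$ carrying a continuous field of narrow cones about the expanding direction. By hyperbolicity, we can arrange the following on $\mathcal N$, for $T$ and all maps sufficiently $C^1$-close to it:

- The derivative maps cones into cones.
- It stretches every vector by at most $e^{\varphi+\eta}$.
- It stretches every cone vector by at least $e^{\varphi-\eta}$.

A curve tangent to the cones is a *cone curve*. Choose $\rho$ so small that, on scales up to a large fixed multiple of $\rho$, points near $\Lambda$ lie in $\mathcal N$, the functions $\varphi$ and $g$ vary by at most $\eta$, and the length of a cone curve is at most twice the distance between its ends.

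Our assumptions make $\Lambda$ locally maximal. By the shadowing lemma it has a neighborhood $V$ in which every orbit segment stays within $\rho$ of an orbit segment in $\Lambda$.

By compactness, each open neighborhood $A$ of $\Lambda$ has an integer $m(A)$ with this property:

(∗) A trajectory that stays within $1/m(A)$ of $\Omega$ for $|s|\le m(A)$ lies in $A$ at $s=0$.

Choose an open neighborhood $U\subset V$ of $\Lambda$ whose trajectories stay in $\Omega$ for $|s|\le m(V)$. Choose another, $U'$, with $\overline{U'}\subset U$, and take $m'=m(U')\ge m(V)$.

A *section* is a cone curve in $U$ of length at most $\rho$. For integer $t$, let

$$Y(t)=\sup_{\text{sections }\gamma}\int_\gamma b(\cdot,t).$$

*Step 2: Volume estimate.* Let $\gamma_n$ be the set of points of a section $\gamma$ whose iterates up to time $n$ lie in $V$. For a fixed linear combination $f$ of $g$ and $\varphi$, we claim that

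$$\int_{\gamma_n}e^{S_nf}\le C\,e^{n[\mathcal P(f-\varphi)+O(\eta)]}.\tag{B2}$$

Take a maximal subset of $\Lambda$ that is $\rho$-separated in the distance $\max_{0\le j\le n}\operatorname{dist}(T^j\cdot,T^j\cdot)$. Each point of $\gamma_n$ follows some member $y$ of this set to within $2\rho$.

Suppose two points follow the same $y$. By induction, each of the first $n$ images of the arc between them is a short cone curve with ends at most $4\rho$ apart, and so has length at most $8\rho$. The arc itself therefore has length at most $8\rho\,e^{-S_n\varphi(y)+2\eta n}$.

The integral is thus at most $Ce^{O(\eta)n}\sum_ye^{S_n(f-\varphi)(y)}$. The expression of the pressure through separated sets [10] gives (B2).

*Step 3: Pointwise bound.* For $x\in U$, let $n=n(x)$ be the least integer with

$$S_n\varphi(x)+2\eta n\ge(1-2\eta)L.$$

Then $n$ is comparable to $L$, with constants independent of $\eta$, and

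$$e^{-S_n\varphi(x)}=\varepsilon^{1+O(\eta)}.\tag{B3}$$

Let $t$ be a large integer and let $T_j$ be the random map taking $X_{j-1}$ to $X_j$. These maps are independent. Let $G$ be the event that $w$ moves by at most $\varepsilon^{-\eta/2}$ within each of the first $n+m'$ periods. The weight in (B1) is at most $\varepsilon^{-C}$, so the complement of $G$ makes a negligible contribution.

On $G$, Gronwall's inequality puts each $T_j$ within $r=\varepsilon^{1-\eta}$ of $T$ in $C^1$. If $j\le n$ and the earlier iterates of $x$ lie in $V$, induction gives

$$\operatorname{dist}(X_j,T^jx)\le j\,r\,e^{S_j\varphi(x)+2\eta j}\le CL\varepsilon^\eta\to0.\tag{B4}$$

The noisy and noiseless paths then stay $o(1)$ apart at all times up to $j+m'$.

Call $x$ *retained* if $T^jx\in V$ for $0\le j\le n$ and $T^nx\in U'$. Suppose that this first fails at index $j$. By (∗) and the choice of $U$, the backward trajectory gets farther than $1/m'$ from $\Omega$ at some time in $(0,j+m']$. On $G$ the noisy path then exits too, so $b(x,t)$ is negligible.

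Now let $x$ be retained. On $G$ the weight in (B1) is at most $e^{S_ng(x)+\eta n}$. Moreover, $X_1$ lies in a square $Q$ of side $Cr$ centered at $Tx$, which we fill with parallel segments tangent to the cones.

Condition on $T_2,\dots,T_n$. The estimate (B4) also controls the images of these segments. Thus $T_n\circ\dots\circ T_2$ maps each segment to a cone curve of length $o(1)$ near $T^nx$, which is a section. By (B3), the stretching is at least $\varepsilon^{-1+O(\eta)}$. Integrating along the segments and then across them gives

$$\int_Qb(T_n\circ\dots\circ T_2z,\,t-n)\,dz\le Cr\,\varepsilon^{1-O(\eta)}\,Y(t-n).$$

The point $X_1$ is independent of these maps and has density at most $C\varepsilon^{-2}$. Since $e^{S_ng}\ge\varepsilon^C$, we conclude that for any fixed $N$,

$$b(x,t)\le\varepsilon^{-O(\eta)}\,e^{S_ng(x)}\,[Y(t-n)+\varepsilon^N].\tag{B5}$$

*Step 4: Saturation.* Take $N>1-d$, and put

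$$Z=\limsup_{t\to\infty}Y(t)+\varepsilon^N,\qquad a=(1-q)(1-d).$$

Since $b\le M$, we have $b\le M^{1-q}b^q$. Insert (B5) on the right, group the retained points by their value of $n$, and use (B3). For large $t$,

$$\int_\gamma b\le\varepsilon^{a-O(\eta)}Z^q\sum_{n=O(L)}\int_{\gamma_n}e^{S_n(qg+a\varphi)}+\varepsilon^N.$$

Our choice of $a$ gives

$$qg+(a-1)\varphi=q(k-\psi)-(1-q)d\varphi,$$

whose pressure is nonpositive. By (B2) the sum is at most $\varepsilon^{-O(\eta)}$. Hence

$$Z\le\varepsilon^{a-O(\eta)}Z^q+2\varepsilon^N.$$

Either $Z\le4\varepsilon^N$ or $Z^{1-q}\le2\varepsilon^{a-O(\eta)}$. In both cases $Z\le\varepsilon^{1-d-O(\eta)}$.

*Step 5: From sections to area.* For real $t$, apply (B1) back to the time $t'=\lfloor t\rfloor-m'$, again discarding large Brownian increments. Let $z$ be the endpoint of a surviving path. The forward trajectory of $z$ stays within $o(1)$ of $\Omega$ for $m'$ periods. If $z\notin U'$, then (∗) forces its backward trajectory farther than $1/m'$ from $\Omega$ within $m'$ periods, and $b(z,t')$ is negligible.

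The random diffeomorphism $x\mapsto z$ has Jacobian bounded below. Also, $U'$ is covered by finitely many squares filled with sections. Therefore

$$B(t)\le C\int_{U'}b(z,t')\,dz+\varepsilon^N\le CY(t')+\varepsilon^N.$$

Since $\eta$ was arbitrary, the proposition follows. ∎

*Extinction.* Suppose $k<k'<k_1$. For any $d$, the pressure in Proposition 1 at rate $k'$ tends to $k'-k_1<0$ as $q\to1$. Taking $d$ very negative shows that $\limsup B$ is negligible for the reaction $k'b(1-b)$. So is $\limsup\max b$, because (B1) gives $\max b(\cdot,t)\le C\varepsilon^{-2}B(t-1)$.

Let $e^{-\Gamma t}\phi(x,t)$ be the principal Floquet solution of Eq. (2) with $F=0$, where $\phi$ is positive and periodic with maximum one. If $\Gamma\le k$, then $(1-k/k')\phi$ is a subsolution for the reaction $k'b(1-b)$. For small $\kappa$ this contradicts the preceding paragraph. Hence $\Gamma>k$, and comparison gives $b\le C_\kappa e^{-(\Gamma-k)t}$ for the original reaction. This proves part (i). ∎

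## Appendix C: Lower bounds on the amount and the production

**Proposition 2.** *Let $\mu$ be ergodic with $E(\mu)<k$, and let $0<d<h(\mu)/\lambda(\mu)$. There are constants $\delta,c>0$ and a periodic family of sets $\mathcal W(t)$, all independent of $\varepsilon$, with these properties:*

*(a) For every small $r$, the set $\mathcal W(t)$ contains at least $c\,r^{-1-d}$ points at mutual distances at least $r$.*

*(b) For small $\varepsilon$ and all sufficiently large $t$, we have $b\ge\delta$ on $\mathcal W(t)$ and $B(t)\ge c\,\varepsilon^{1-d}$.*

*Proof.* By increasing $d$ toward $h/\lambda$, we may assume that $k-\lambda^+(\mu)+d\lambda(\mu)>0$.

*Step 1: A family of filaments.* We use two known results.

The first is Katok's approximation theorem [16]. An ergodic measure with positive entropy and nonzero exponents can be approximated by a horseshoe $K$, that is, a transitive, locally maximal, hyperbolic Cantor set. One can take $K$ arbitrarily near the support of $\mu$, with topological entropy at least $h(\mu)$ minus any prescribed error. The exponents of all invariant measures on $K$ can be made arbitrarily close to those of $\mu$.

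The second describes a smooth planar horseshoe [11]. Its slices along the expanding direction carry measures that give mass comparable to $r^{d_K}$ to small balls of radius $r$ centered on $K$. Here $d_K$ is the maximum of $h/\lambda$ over invariant measures on $K$. Sliding along the contracting leaves between transversals is bi-Lipschitz.

Choose $K$ so that $d_K>d$ and every invariant measure $\nu$ on $K$ satisfies

$$\int[g-(1-d)\varphi]\,d\nu=k-\lambda^+(\nu)+d\lambda(\nu)>0.$$

By compactness of the set of invariant measures, there is $c_1>0$ such that

$$S_n[g-(1-d)\varphi]\ge c_1n\quad\text{on }K\text{ for all large }n.\tag{C1}$$

Let $\mathcal W$ be the union of the local $T$-contracting leaves through the points of $K$. We take the leaves short enough that their trajectories keep away from $\partial\Omega$ for all backward times and for one forward period.

The second result gives the following count:

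(∗∗) Consider a segment of length $2\ell$ centered on the inner half of a leaf, at an angle to it that is bounded below. If $r\le\ell$ and $\ell$ is small, the segment contains at least $c(\ell/r)^d$ points of $\mathcal W$ at mutual distances at least $r$.

Let $\mathcal W(t)$ be the image of $\mathcal W$ under the forward flow over the time $t-\lfloor t\rfloor$. Applying (∗∗) to about $1/r$ parallel segments proves (a).

*Step 2: Probability of staying on the family.* Let $\mathcal W_\varepsilon$ be the closed $\varepsilon$-neighborhood of $\mathcal W$. Start the backward diffusion at an integer time from $x=z+\varepsilon\omega_0$, where $|\omega_0|\le1$ and $z$ lies on the leaf of $y\in K$.

For *fixed* $n$, linearization gives $X_n=T^nz+\varepsilon\xi+o(\varepsilon)$ in probability, uniformly in $z$ and $\omega_0$, where

$$\xi=\sum_{j=0}^nDT^{n-j}(T^jz)\,\omega_j.$$

The vectors $\omega_1,\dots,\omega_n$ are independent centered Gaussians, with covariances bounded uniformly above and below.

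Let $e_0$ be the unit expanding direction at $y$. Define $R_j>0$ and unit vectors $e_j$ by $DT^j(z)e_0=R_je_j$. Let $f_j$ be consistently oriented unit tangents to the leaves at $T^jz$, and put $\sigma_j=|DT^{n-j}(T^jz)f_j|$. The vectors $e_j$ and $f_j$ are uniformly transverse. Writing $\omega_j=\omega_j^ee_j+\omega_j^ff_j$, we find

$$\xi=R_n\alpha\,e_n+\alpha'f_n,\qquad\alpha=\sum_j\frac{\omega_j^e}{R_j},\qquad\alpha'=\sum_j\sigma_j\omega_j^f.$$

The sequences $1/R_j$ and $\sigma_{n-j}$ decay geometrically in $j$. The Gaussian pair $(\alpha,\alpha')$ therefore has mean and covariance bounded uniformly in $n$. The independent terms $j=1$ and $j=n$ bound its covariance from below. It follows that $\xi$ has density at least $c/R_n$ within unit distance of the segment $\{se_n:|s|\le R_n\}$, with $c$ independent of $n$.

For large $n$, the point $T^nz$ lies in the inner half of its leaf. Apply (∗∗) with $\ell=\varepsilon R_n$ and $r=\varepsilon$. In the variable $\xi$, this gives at least $cR_n^d$ disjoint discs of radius $1/3$ centered on points of $\mathcal W$. If $\xi$ falls in one of them and the linearization error is below $\varepsilon/2$, then $X_n\in\mathcal W_\varepsilon$.

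Consequently, once $\varepsilon$ is small in terms of $n$,

$$\mathbb E\Big[e^{\int_0^n(k-\nabla\cdot\mathbf u)\,ds};\ X_n\in\mathcal W_\varepsilon,\ \zeta>n\Big]\ge c\,e^{S_ng(z)}R_n^{d-1}.\tag{C2}$$

The orbit of $z$ approaches that of $y$ uniformly, and $e_j$ approaches the expanding direction along it. So the right side equals $\exp\{S_n[g-(1-d)\varphi](y)+o(n)\}$. By (C1), we can fix $n$, independently of $\varepsilon$, so that it is at least $4$ for all $x\in\mathcal W_\varepsilon$.

*Step 3: Growth to saturation.* Let $\tilde b$ solve Eq. (2) with initial value $A$ on $\mathcal W_\varepsilon$ and zero elsewhere. Then $\tilde b\le Ae^{Cn}$ for $n$ periods. There is thus a $\delta_1>0$, independent of $\varepsilon$, such that $A\le\delta_1$ implies

$$F(\tilde b)/\tilde b\ge k-(\ln2)/n$$

throughout these periods. Equations (B1) and (C2) then give $\tilde b(\cdot,n)\ge2A$ on $\mathcal W_\varepsilon$.

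Let $b_{\min}(t)$ be the minimum of $b(\cdot,t)$ on $\mathcal W_\varepsilon$. At integer times, the comparison principle yields

$$b_{\min}(t+n)\ge2\min\{b_{\min}(t),\delta_1\}.$$

The strong maximum principle gives $b_{\min}(t)>0$ for $t\ge1$. Hence $b_{\min}(t)\ge\delta_1$ at all large integer times.

For general $t$, a backward path from $\mathcal W(t)$ survives and lies in $\mathcal W_\varepsilon$ at time $\lfloor t\rfloor$ with probability bounded below. By (B1), $b\ge\delta$ on $\mathcal W(t)$ for some fixed $\delta>0$.

Finally, pass to a frame moving with a trajectory and measure lengths in units of $\varepsilon$. Equation (2) then has unit diffusivity and uniformly bounded coefficients on the unit disc. Interior parabolic estimates give

$$|\nabla b|\le C/\varepsilon\tag{C3}$$

for $t\ge1$, at any fixed distance from $\partial\Omega$. Thus $b\ge\delta/2$ on a disc of radius $c\varepsilon$ about every point of $\mathcal W(t)$. Property (a) with $r=\varepsilon$ gives $B\ge c\varepsilon^{1-d}$. ∎

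*Amount of product.* Let $0<d<d(k)$. By Appendix A, the maximizer in Eq. (4) at a slightly smaller reaction rate is ergodic, with $E<k$ and $h/\lambda>d$. Proposition 2 applies to it. Letting $d\uparrow d(k)$ gives the lower bound on $B$ in Eq. (5).

*Production.* Decrease $\delta$ so that $F(b)\ge kb/2$ on $[0,\delta]$. Since $d(k)\le D_0-1<1$, we can choose $\theta\in(0,1)$ with

$$\theta(1-d)<1-d(k).$$

Put $r=\varepsilon^\theta$. By (a), there are at least $cr^{-1-d}$ discs of radius $r$ with centers on $\mathcal W(t)$ spaced at least $4r$ apart. Their total area is at least $c\varepsilon^{\theta(1-d)}$.

By Proposition 1, the set where $b>\delta/2$ has area at most $2B/\delta\le\varepsilon^{1-d(k)-o(1)}$ at late times, which is much smaller. At least half of the discs therefore contain a point with $b\le\delta/2$.

Since $b\ge\delta$ at the centers, each of these discs also contains a point with $b=3\delta/4$. By (C3), $F(b)\ge k\delta/4$ on an area $c\varepsilon^2$ around that point. Hence

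$$P(t)\ge c\,\varepsilon^{2-\theta(1+d)}.$$

Letting $d\uparrow d(k)$ and $\theta\uparrow1$ gives $P\ge\varepsilon^{1-d(k)+o(1)}$. This completes the proof of part (ii). ∎
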